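\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Remark}[Def]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A Kobayashi-Hitchin correspondence for Dirac-type singular mini-holomorphic sheaves on transversely holomorphic flows}
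\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Kobayashi-Hitchin correspondence for singular monopoles on every compact manifold with a transversely holomorphic flow, in every odd dimension and for every compatible Riemannian metric. The holomorphic objects are reflexive sheaves with meromorphic scattering along arbitrary divisors in local transversals. Such a sheaf has a Bogomolny-Hermite-Einstein metric of moderate growth if and only if it is polystable, and has approximate ones if and only if it is semistable. In dimension three the resulting monopoles have Dirac-type singularities. This extends Yoshino's theorem for $3$-folds fibered over orbifold Riemann surfaces.
\end{abstract}

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck-Yau \cite{UY}, polystability characterizes the holomorphic bundles on a compact K\"ahler manifold that carry Hermite-Einstein metrics. Yoshino \cite[Theorem 3.7]{Yos} proved an analogue for monopoles with Dirac-type singularities. His base is a compact $3$-fold with a unit Killing field whose orbits are the fibers of a submersion onto an orbifold Riemann surface. In this paper we remove the fibration, the invariance of the metric and the restriction on the dimension.

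We first describe the setting. Let $X$ be a compact connected manifold of dimension $2n+1\geq3$ with an oriented one-dimensional transversely holomorphic foliation. It has local coordinates $(t,z)\in\R\times\C^n$, and a function is mini-holomorphic if it is a holomorphic function of $z$ alone. Let $g$ be any Riemannian metric that is Hermitian on the orthogonal complement of the leaves. Let $\xi$ be the positive unit vector field along the leaves, and put $\alpha=g(\xi,\cdot)$.

A Hermitian metric $h$ on a mini-holomorphic bundle determines a unitary connection $A_h$ and a skew-Hermitian endomorphism $\Phi_h$. We call $h$ a Bogomolny-Hermite-Einstein metric (BHE-metric) if
\[
K(h):=2\ii\,\bigl(\Lambda F(A_h)-\nabla_\xi\Phi_h\bigr)=c\,\mathrm{Id}
\]
for a real constant $c$. For $n=1$, this condition and the integrability of the mini-holomorphic structure together read
\begin{equation}\label{bog}
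F(A)=*\bigl(\nabla_A\Phi-\kappa\otimes\Phi\bigr)-\tfrac{\ii}{2}\,c\,(*\alpha)\,\mathrm{Id},
\qquad \kappa:=\iota_\xi d\alpha .
\end{equation}
The form $\kappa$ vanishes exactly when the leaves are geodesics. Then \eqref{bog} is the equation of \cite{CH,Yos}, and for $c=0$ it is the Bogomolny equation.

The singular locus $Z\subset X$ is locally of the form $\{0\}\times D$, where $D$ is a complex hypersurface, possibly singular. For $n=1$ it is an arbitrary finite set. A Dirac-type singular mini-holomorphic sheaf on $(X,Z)$ is a reflexive sheaf on $X\setminus Z$ whose scattering map across $Z$ is meromorphic (Definition \ref{def:sheaf}). A metric on it is moderate if the logarithms of its eigenvalues in a meromorphic frame are locally in $L^q$ for all $q<\infty$ (Definition \ref{def:mod}). The degree is the average of $\tr K(h)$ against a probability measure determined by $g$, and it gives the slope $\mu$ and the stability conditions (Definition \ref{def:stab}). The main result is as follows.

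\begin{Thm}[Theorems \ref{thm:main} and \ref{thm:three}]\label{thm:intro}
Let $E$ be a Dirac-type singular mini-holomorphic sheaf on $(X,Z)$.
\begin{enumerate}
\item $E$ has a moderate BHE-metric if and only if it is polystable. The metric is unique up to automorphisms of $E$.
\item $E$ is semistable if and only if $\inf_h\sup|K(h)-\mu(E)|=0$, where $h$ runs over the moderate metrics.
\item If $n=1$, then isomorphism classes of solutions of \eqref{bog} on $X\setminus Z$ with $|\Phi|=O(\dist(\cdot,Z)^{-1})$ correspond bijectively to isomorphism classes of polystable Dirac-type singular mini-holomorphic bundles on $(X,Z)$.
\end{enumerate}
\end{Thm}

For $n=1$ we also show that the metric extends over the Hopf fibration at each singular point, with regularity $W^{2,q}$ for all $q<\infty$. For $n\geq2$ we show that it is mutually bounded with a sum of abelian Dirac monopoles along a dense open subset of $Z$. At the other points of $Z$ the divisor may be singular and the weights may jump, and there we assert only moderate growth.

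The proof in \cite{Yos} applies an existence theorem to the complex surface $S^1\times X$ and starts from a metric given by the Hopf fibration. Neither is available in general. The natural almost complex structure on $S^1\times X$ is not integrable when $\kappa\neq0$, and for $n\geq2$ the scattering map need not be diagonalizable. We work on $X$ itself. The main new step is to split the Laplacian of $\log|f|^2$, where $D=\{f=0\}$, into its parts above and below $Z$. The two potentials produce a metric whose mean curvature is bounded above, for any meromorphic scattering map. Comparison with the dual construction then gives a barrier for the nonlinear equation.

Section 2 contains the local analysis, including the behavior at the singularities. In Section 3 we construct initial metrics, prove Theorem \ref{thm:intro} and apply it to difference equations.

\subsection*{Comparison with previous studies}

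Charbonneau and Hurtubise \cite{CH} proved the correspondence on the product of a circle and a compact Riemann surface, and Smith \cite{Smi} treated other structure groups there. Biswas and Hurtubise \cite{BiH} proved injectivity on quasi-regular Sasakian $3$-folds, and existence on these is due to Yoshino \cite{Yos}. Mochizuki \cite{Mo3} proved the correspondence on flat $3$-tori, as formulated by Kontsevich and Soibelman, together with a twisted version. His results on periodic and doubly periodic monopoles \cite{Mo1,Mo2} concern non-compact flat spaces and are not contained in ours. In these works the dimension is three and $\xi$ is a Killing field.

Theorem \ref{thm:intro} covers further cases already for $n=1$ and $\kappa=0$. One is the irregular Sasakian $3$-folds, such as $S^3$ with the Reeb flow $(e^{\ii at}z_1,e^{\ii bt}z_2)$ for $a/b\notin\mathbb{Q}$. These do not fiber over an orbifold, contrary to \cite[Theorem 2.10]{Yos}. Another is the mapping torus of $z\mapsto qz$ on $\mathbb{P}^1$ with $|q|\neq1$, which has no invariant transverse metric at all.

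In higher dimension, Baraglia and Hekmati \cite{BH} proved a correspondence for basic metrics on taut Riemannian foliations with leaves of any dimension; see also Gomes, Kasuya and Ono \cite{GKO}. A basic metric has $\Phi_h=0$, so it has no Dirac-type singularity of nonzero weight. T.~Li \cite{Li} studied monopoles with Dirac singularities on circle bundles over projective manifolds and conjectured a bijection with stable twisted spectral data. Our theorem gives a sheaf-theoretic correspondence on such manifolds; we do not discuss spectral data. We know of no earlier general existence theorem with Dirac-type singularities for $n\geq2$.

Much of our method is borrowed. The perturbed equation comes from \cite{UY}, and the way of starting the continuity method from \cite{LT}. Dirichlet problems on exhaustions were used in \cite{Mo0,ZZZ}, following Donaldson \cite{Don}, from whom we also take the idea of a gradient estimate by rescaling. The construction of destabilizing subsheaves is Simpson's \cite{Sim}, in the form used on Gauduchon manifolds in \cite{NZ,ZZZ}. Hermite-Einstein metrics on reflexive sheaves go back to Bando and Siu \cite{BS}, and initial metrics built from local generators appear in \cite{CGN}; see also \cite{Pan}. Lemma \ref{lem:sum} is a matrix form of Demailly's gluing argument \cite{Dem}. The Hopf lift is due to Kronheimer \cite{Kro} and Pauly \cite{Pau}, and the characterization of Dirac-type singularities by the growth of $\Phi$ to Mochizuki and Yoshino \cite{MY}.

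\section{Preliminaries}

\subsection{Mini-complex manifolds and HE-monopoles}

We extend the terminology of \cite{Mo3} to higher dimension.

\begin{Def}
A \emph{mini-complex manifold} is a manifold $X$ with an atlas of charts in $\R_t\times\C^n_z$, $n\geq1$, whose transition maps have the form $(t'(t,z),z'(z))$ with $\partial_tt'>0$ and $z'$ holomorphic. A \emph{box} is a chart $U=I\times W$, where $I$ is an interval containing $0$ and $W$ is a domain. We write $\pr:U\to W$ for the projection.

Let $T^{0,1}$ be the span of $\partial_t$ and the $\partial_{\bar z_j}$, and $T^{1,0}$ its conjugate. Let $\OO_X$ be the sheaf of functions annihilated by $T^{0,1}$. A \emph{mini-holomorphic bundle} is a locally free $\OO_X$-module of finite rank.
\end{Def}

Equivalently, a mini-holomorphic bundle is a smooth bundle with a flat partial connection $\db$ along $T^{0,1}$. Indeed, a holomorphic frame on a slice can be transported along the $t$-lines.

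Throughout, $X$ is compact and connected, and $g,\xi,\alpha$ are as in the introduction. Such a $g$ always exists. Let $x_j$, $y_j=Jx_j$ $(1\leq j\leq n)$ be a local orthonormal frame of $\ker\alpha$. Then $e_0=\xi$ and $e_j=x_j-\ii y_j$ form a frame of $T^{1,0}$. We put $\Lambda F=\sum_{j\geq1}F(x_j,y_j)$. Other sums over $j$ run from $0$ to $n$.

Let $h$ be a Hermitian metric on a mini-holomorphic bundle, with matrix $H$ in a mini-holomorphic frame, so that $h(u,v)=v^*Hu$. For $e\in T^{1,0}$ put $\partial_e=e+H^{-1}e(H)$. We abbreviate $\partial_j=\partial_{e_j}$ and $\db_j=\db_{\bar e_j}$. The unitary connection $A_h$ and the skew-Hermitian endomorphism $\Phi_h$ are defined by
\[
\nabla_{e_j}=\partial_j,\quad \nabla_{\bar e_j}=\db_j\quad(j\geq1),\qquad
\nabla_\xi+\ii\Phi_h=\partial_0,\quad\nabla_\xi-\ii\Phi_h=\db_0 .
\]
In particular $2\ii\,\Phi_h=H^{-1}\xi(H)$.

\begin{Def}
The \emph{mean curvature} of $h$ is the self-adjoint endomorphism
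\[
K(h)=2\ii\,(\Lambda F(A_h)-\nabla_\xi\Phi_h).
\]
If it is a constant multiple of the identity, then $h$ is a \emph{BHE-metric} and the bundle with $(h,A_h,\Phi_h)$ is a \emph{HE-monopole}.
\end{Def}

For $n=1$, flatness of $\db$ means $F(\xi,\bar e_1)=-\ii(\nabla_{\bar e_1}\Phi-\kappa(\bar e_1)\Phi)$. This gives two components of \eqref{bog} for the orientation $(\xi,x_1,y_1)$, and $K(h)=c$ gives the third. So HE-monopoles are then exactly the solutions of \eqref{bog}.

\subsection{Formulas for the mean curvature}

The vector field $\sum[e_j,\bar e_j]$ is purely imaginary. Write it as $\zeta-\bar\zeta$, with $\zeta\in T^{1,0}$ and $\alpha(\zeta)$ purely imaginary. The connection form of $A_h$ takes the value $H^{-1}\zeta(H)$ on it. Since $F(e_j,\bar e_j)=2\ii F(x_j,y_j)$ for $j\geq1$, we obtain
\begin{equation}\label{K}
K(h)=-\sum_j\bar e_j(H^{-1}e_jH)-H^{-1}\zeta H .
\end{equation}
Put $P=-\sum\bar e_je_j-\zeta$. Then $K(e^uh)=K(h)+Pu$, so $P$ is globally defined. By the choice of $\zeta$ it is real. It has the principal symbol of the positive Laplacian, and it annihilates $\OO_X$. Applying $P$ to matrices entrywise, we can rewrite \eqref{K} as
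\begin{equation}\label{HK}
HK(h)=PH+\sum_j(e_jH)^*H^{-1}(e_jH).
\end{equation}

We always measure $K(h)$ with $h$. For an endomorphism $u$ we put $|\db u|^2=\sum|\db_ju|^2$. If $u$ is self-adjoint, then $(\db_ju)^*=\partial_ju$, and for $m>0$ we put
\begin{equation}\label{Q}
Q_m(u)=\int_0^m\bigl|e^{\tau u/2}(\db u)e^{-\tau u/2}\bigr|^2d\tau
=\sum_{a,b}|(\db u)_{ba}|^2\int_0^me^{\tau(\lambda_b-\lambda_a)}d\tau .
\end{equation}
Here the entries refer to an orthonormal eigenbasis of $u$, with eigenvalues $\lambda_a$.

\begin{Lem}\label{lem:id}
Let $h=h_0e^s$, where $s$ is self-adjoint for $h_0$, and compute $Q_1$ with $h_0$.
\begin{enumerate}
\item $\tr K(h)-\tr K(h_0)=P\tr s$.
\item $\tr\bigl((K(h)-K(h_0))s\bigr)=\frac12P|s|^2+Q_1(s)$.
\item Where $s\neq0$, we have $|s|\,P|s|\leq\tr\bigl((K(h)-K(h_0))s\bigr)$.
\item If $\pi$ is the $h$-orthogonal projection onto a mini-holomorphic subbundle $F$, then $\tr K(h|_F)=\tr(\pi K(h))-|\db\pi|^2$.
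\end{enumerate}
\end{Lem}

\begin{proof}
With $\partial$ defined by $h_0$, formula \eqref{K} gives
\[
K(h)-K(h_0)=-\sum_j\db_j(e^{-s}\partial_je^s)-e^{-s}\partial_\zeta e^s,
\qquad e^{-s}\partial e^s=\int_0^1e^{-\tau s}(\partial s)e^{\tau s}d\tau .
\]
Taking traces gives (i). Since $\tr(se^{-s}\partial_je^s)=\frac12e_j|s|^2$, the Leibniz rule gives (ii). The diagonal terms of \eqref{Q} and the Cauchy-Schwarz inequality give $Q_1(s)\geq|d|s||^2$. As $\frac12P|s|^2=|s|P|s|-|d|s||^2$, we get (iii).

For (iv), choose a frame whose first vectors span $F$, with $H=1$ at the given point, and write $H$ in blocks. By \eqref{HK}, at that point $K(h)_{11}=K(h|_F)+\sum(e_jH_{21})^*(e_jH_{21})$. The only nonzero block of $\db_j\pi$ there is $\bar e_jH_{12}=(e_jH_{21})^*$.
\end{proof}

\begin{Lem}\label{lem:sum}
Let $\ell_i$ be finitely many mini-holomorphic sections of the dual bundle. Let $\chi_i,u_i$ be smooth real functions with $Pu_i=0$. If $h=\sum\chi_i^2e^{u_i}|\ell_i|^2$ is positive definite, then as Hermitian forms
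\[
h(K(h)\,\cdot\,,\cdot)\leq2\sum_i\bigl(\chi_iP\chi_i+|d\chi_i|^2\bigr)e^{u_i}|\ell_i|^2 .
\]
\end{Lem}

\begin{proof}
Put $\beta_i=\chi_ie^{u_i/2}$ and regard $\ell_i$ as a row vector. Let $B$ and $B_j$ be the matrices with rows $\beta_i\ell_i$ and $\beta_ie_j\ell_i+2(e_j\beta_i)\ell_i$. Using $e_j(\ell_i^*)=0$ and $P\ell_i=0$, we compute
\[
H=B^*B,\qquad e_jH=B^*B_j,\qquad
PH=\sum_i\bigl(P(\beta_i^2)+4|d\beta_i|^2\bigr)\ell_i^*\ell_i-\sum_jB_j^*B_j .
\]
The matrix $B(B^*B)^{-1}B^*$ is an orthogonal projection, so $(e_jH)^*H^{-1}e_jH\leq B_j^*B_j$. Finally $P(\beta_i^2)+4|d\beta_i|^2=2e^{u_i}(\chi_iP\chi_i+|d\chi_i|^2)$, and \eqref{HK} gives the claim.
\end{proof}

\subsection{The operator $P$ and thin sets}

We use the standard linear elliptic theory \cite{GT}, and in particular the following facts.
\begin{enumerate}[label=(P\arabic*)]
\item There is a unique probability measure $\nu$ on $X$ with smooth positive density such that $\int Pu\,d\nu=0$ for all smooth $u$. This is Gauduchon's argument \cite{Gau}: $P$ has index $0$ and its kernel consists of the constants, and by the maximum principle a generator of $\ker P^*$ has no zero.
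\item Let $1<q<\infty$ and $f\in L^q(X)$. Then $Pu=f$ has a solution in $W^{2,q}(X)$ if $\int f\,d\nu=0$. For $\eps>0$, the equation $(P+\eps)u=f$ has a unique solution in $W^{2,q}(X)$, and $u\geq0$ if $f\geq0$.
\item Let $q>n+\frac12$ and $V'\Subset V$. If $u\in L^1(V)$ and $Pu\leq f$ as distributions, then $\operatorname{ess\,sup}_{V'}u\leq C(\|u\|_{L^1(V)}+\|f\|_{L^q(V)})$. This follows from Green's representation on small balls.
\end{enumerate}

A closed set $\Sigma\subset X$ is \emph{thin} if its $\delta$-neighborhood $N_\delta$ has volume $O(\delta^3)$. The complement of a thin set is connected.

\begin{Lem}\label{lem:rem}
Let $V\subset X$ be open and $\Sigma$ thin. Let $u\in L^3_{\loc}(V)$ be smooth on $V\setminus\Sigma$, and suppose that $Pu\leq f$ there for some $f\in L^1_{\loc}(V)$. Then the function $Pu$ lies in $L^1_{\loc}(V)$ and equals $Pu$ in the sense of distributions on $V$. If $V=X$, then $\int Pu\,d\nu=0$.
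\end{Lem}

\begin{proof}
Take $0\leq\chi_\delta\leq1$, equal to $0$ near $\Sigma$ and to $1$ outside $N_\delta$, with $|\nabla^k\chi_\delta|\leq C\delta^{-k}$ for $k\leq2$. Let $\varphi\geq0$ be a test function. The function $P^*(\chi_\delta\varphi)-P^*\varphi$ is supported in $N_\delta$ and bounded in $L^{3/2}$. By H\"older's inequality,
\[
\int\chi_\delta\varphi\,Pu=\int u\,P^*(\chi_\delta\varphi)\longrightarrow\int u\,P^*\varphi .
\]
Fatou's lemma for $\chi_\delta\varphi(f-Pu)$ shows that $\varphi Pu$ is integrable. Dominated convergence gives the remaining assertions.
\end{proof}

\subsection{The boundary value problem for the perturbed equation}

\begin{Lem}\label{lem:liou}
Let $m\geq3$, and let $e_j$ be constant complex vector fields on $\R^m$ such that $\Delta=\sum\bar e_je_j$ is the Euclidean Laplacian. Let $H$ be a smooth positive Hermitian matrix function on $\R^m\setminus\{0\}$ with $\Delta H=\sum(e_jH)^*H^{-1}e_jH$. If $H$ and $H^{-1}$ are bounded, then $H$ is constant.
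\end{Lem}

\begin{proof}
We have $\Delta H\geq0$ and $\Delta(H^{-1})=\sum H^{-1}(e_jH)H^{-1}(e_jH)^*H^{-1}\geq0$. A bounded subharmonic function extends across $0$. Its means over $B(x,R)$ increase with $R$ to a limit that does not depend on $x$. Hence the means of $H$ converge to a matrix $H_\infty$ with $H\leq H_\infty$ everywhere. The means of $|H_\infty-H|$ therefore tend to $0$, so those of $H^{-1}$ tend to $H_\infty^{-1}$. By the same reasoning $H^{-1}\leq H_\infty^{-1}$. Thus $H=H_\infty$.
\end{proof}

\begin{Lem}\label{lem:grad}
Fix a compact subset of a box and a constant $C_0$. There is $C$ with the following property. If $B=B(x,\delta)$ lies in that subset, and a metric on the trivial bundle over $B$ satisfies $|H|+|H^{-1}|+\delta^2|K(H)|\leq C_0$, then
\[
\delta\,|dH|(x)\leq C\bigl(\operatorname{osc}_BH+\delta^2\sup\nolimits_B|K(H)|\bigr).
\]
\end{Lem}

\begin{proof}
Rescale $B$ to the unit ball. The coefficients of \eqref{HK} remain uniformly elliptic and uniformly smooth. We claim that $|dH|\leq C$ on $B(0,\frac12)$.

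If not, there are metrics $H_k$ for which the maximum of $(\frac34-|y|)|dH_k|(y)$ tends to infinity. Let $y_k$ be a maximum point, and dilate about $y_k$ by the factor $|dH_k|(y_k)$. The new functions satisfy $|dH_k|(0)=1$, and $|dH_k|\leq2$ on balls whose radii tend to infinity. Their mean curvatures tend to $0$. By \eqref{HK} and the $W^{2,q}$-estimate, a subsequence converges in $C^1_{\loc}$ to an entire solution of the equation in Lemma \ref{lem:liou}. The limit is smooth, bounded with bounded inverse, and has $|dH|(0)=1$. This contradiction proves the claim.

Now \eqref{HK} gives $|PH|\leq C(|dH|+|K(H)|)$ on $B(0,\frac12)$. The interior $W^{2,q}$-estimate for $H-H(0)$, with $q>2n+1$, gives the assertion.
\end{proof}

\begin{Prp}\label{prp:pert}
Let $h_0$ be a metric on a mini-holomorphic bundle over an open set $X'\subset X$. Let $c\in\R$, $\eps>0$ and $q>2n+1$. Suppose that $\psi\in W^{2,q}_{\loc}(X')$ is nonnegative and $|K(h_0)-c|\leq(P+\eps)\psi$. Then there is a smooth metric $h=h_0e^s$ on $X'$ with
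\begin{equation}\label{pert}
K(h)-c+\eps s=0,\qquad|s|\leq\psi .
\end{equation}
\end{Prp}

\begin{proof}
We first solve the equation on a compact smooth domain $\Omega\subset X'$. If $X'=X$, we take $\Omega=X$ and ignore the boundary. For $0\leq\tau\leq1$ put $h_\tau=h_0\exp\bigl((1-\tau)(K(h_0)-c)/\eps\bigr)$, and consider
\begin{equation}\label{cont}
K(h)-c+\eps\log(h_\tau^{-1}h)=0,\qquad h|_{\partial\Omega}=h_0 .
\end{equation}
Only the index $\tau=0$ needs a comment: $h_\tau$ denotes the metric just defined, and at $\tau=0$ the original metric $h_0$ solves \eqref{cont}. At $\tau=1$ we have $h_\tau=h_0$, so \eqref{cont} is the desired equation.

\emph{Openness.} Let $h$ be a solution. Replace $h$ by $he^u$, with $u$ self-adjoint and zero on $\partial\Omega$. After conjugation by $e^{u/2}$, the left side of \eqref{cont} is $h$-self-adjoint. Let $L$ be its linearization at $u=0$, and let $\gamma_a>0$ be the eigenvalues of $h_\tau^{-1}h$. Lemma \ref{lem:id}(ii) and the formula for the derivative of the logarithm give
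\[
\tr(uLu)=\tfrac12P|u|^2+|\db u|^2+\eps\sum_{a,b}\gamma_a\frac{\log\gamma_a-\log\gamma_b}{\gamma_a-\gamma_b}|u_{ab}|^2,
\]
where the coefficient is $1$ if $\gamma_a=\gamma_b$. All these coefficients are positive, so $L$ is injective by the maximum principle. Its principal part is that of a connection Laplacian, so the Dirichlet problem has index $0$. The implicit function theorem in H\"older spaces gives openness.

\emph{Closedness.} Put $s_\tau=\log(h_\tau^{-1}h)$. Lemma \ref{lem:id}(iii) gives $(P+\eps)|s_\tau|\leq|K(h_\tau)-c|$ where $s_\tau\neq0$. So $s_\tau$ is bounded uniformly in $\tau$, and hence so are $K(h)$ and $s=\log(h_0^{-1}h)$. The same lemma now gives $(P+1)|s|\leq C$ where $s\neq0$. Comparing with the solution of $(P+1)\varphi=C$, $\varphi|_{\partial\Omega}=0$, we get $|s|\leq C'\dist(\cdot,\partial\Omega)$.

Apply Lemma \ref{lem:grad} on balls of radius comparable to $\dist(x,\partial\Omega)$. It gives a uniform $C^1$-bound up to the boundary. Then \eqref{HK} and the global $W^{2,q}$ and Schauder estimates bound all derivatives. This proves closedness.

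At $\tau=1$ we have $(P+\eps)(|s|-\psi)\leq0$ on $\{|s|>\psi\}$, so $|s|\leq\psi$ by the maximum principle. Finally, exhaust $X'$ by such domains. The bound $|s|\leq\psi$, Lemma \ref{lem:grad} and the interior estimates give a subsequence that converges smoothly on compact sets.
\end{proof}

\subsection{Dirac-type singular sheaves and moderate metrics}

Let $Z\subset X$ be a closed set such that every point of $X$ lies in a box $U=I\times W$ with $Z\cap U=\{0\}\times D$. Here $D$ is a hypersurface with reduced equation $f=0$; we allow $f=1$. In such a box we put
\[
U_+=U\setminus(\{t\leq0\}\times D),\qquad U_-=U\setminus(\{t\geq0\}\times D).
\]

\begin{Def}\label{def:sheaf}
An $\OO_{X\setminus Z}$-module $E$ is a \emph{Dirac-type singular mini-holomorphic sheaf} on $(X,Z)$ if every point of $X$ lies in a box as above with the following property. There are reflexive coherent sheaves $E_\pm$ on $W$ with $E|_{U_\pm}\simeq\pr^{-1}E_\pm$, and the resulting \emph{scattering map} $E_-|_{W\setminus D}\simeq E_+|_{W\setminus D}$ extends to an isomorphism $E_-(*D)\simeq E_+(*D)$.

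Such a box is called \emph{adapted}. We write $X_E$ for the open subset of $X\setminus Z$ on which $E$ is locally free.
\end{Def}

For $n=1$ these are the Dirac-type singular mini-holomorphic bundles of \cite{Yos}. The dual of $E$ is again a Dirac-type singular sheaf, with the same set $X_E$. In an adapted box, $X\setminus X_E$ is contained in $(\{0\}\times D)\cup(I\times S)$ with $S$ analytic of codimension at least $2$. The $\delta$-neighborhood of an analytic set of codimension $k$ has volume $O(\delta^{2k})$ on compact sets. Hence $X\setminus X_E$ is thin.

By a \emph{subsheaf} of $E$ we mean a saturated coherent submodule $F$ on $X\setminus Z$. Its stalks are locally constant along the $t$-lines, so $F|_{U_\pm}=\pr^{-1}F_\pm$ for saturated, hence reflexive, $F_\pm\subset E_\pm$. These agree on $W\setminus D$. Since they are saturated, $F_-(*D)=F_+(*D)$. Thus $F$ is a Dirac-type singular sheaf, and it is a subbundle of $E$ outside a thin set.

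\begin{Def}\label{def:mod}
A \emph{metric} on $E$ is a smooth Hermitian metric on $E|_{X_E}$. It is \emph{moderate} if, in each sufficiently small adapted box $U$, the logarithms of the eigenvalues of its matrix in a meromorphic frame of $E_\pm$ lie in $L^q_{\loc}(U)$ for every $q<\infty$. We use the same term for metrics defined only outside a larger thin set.
\end{Def}

The logarithm of the modulus of a nonzero meromorphic function is locally in every $L^q$. So the condition does not depend on the frame or the box, and it passes to duals, direct sums and subsheaves. If $h_0$ is moderate, then $h_0e^s$ is moderate if and only if $|s|\in L^q(X)$ for all $q<\infty$.

We will use the regularity theorem of Uhlenbeck and Yau \cite[\S7]{UY}; see also \cite{Pop}. It is a local statement. Let $\pi$ be a $W^{1,2}_{\loc}$ endomorphism of a Hermitian holomorphic bundle with $\pi=\pi^*=\pi^2$ and $(1-\pi)\db\pi=0$. Then $\pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf.

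\begin{Lem}\label{lem:UY}
Let $h$ be a metric on $E$. Let $\pi$ be a $W^{1,2}_{\loc}$ endomorphism over $X_E$ with $\pi=\pi^*=\pi^2$ and $(1-\pi)\db\pi=0$. Then $\pi$ is almost everywhere the orthogonal projection onto a subsheaf of $E$.
\end{Lem}

\begin{proof}
In a small box disjoint from $Z$, write $E=\pr^{-1}E_0$ with $E_0\subset\OO_W^m$. Let $S$ be the singular set of $E_0$. Pull $h$ and $\pi$ back to the complex manifold $(I+\ii\R)\times(W\setminus S)$ by $(\tau,z)\mapsto(\operatorname{Re}\tau,z)$. The theorem just quoted gives a saturated subsheaf there, and hence a meromorphic map to a Grassmannian of $\C^m$.

This map is independent of $\operatorname{Im}\tau$, so it is independent of $\tau$. Its affine coordinates extend meromorphically across $S$ by Levi's theorem. They define a saturated coherent subsheaf of $E_0$ on $W$. These local subsheaves glue, because a saturated subsheaf is determined by its generic fibers.
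\end{proof}

The next lemma provides the potentials of an abelian Dirac monopole along an arbitrary divisor.

\begin{Lem}\label{lem:pot}
In a sufficiently small adapted box there are functions $\varphi_\pm$, locally in every $L^q$, such that $\varphi_\pm$ is smooth on $U_\pm$ and
\[
\varphi_++\varphi_-=\log|f|^2,\qquad P\varphi_\pm=0\ \text{ on }U_\pm .
\]
They can be chosen so that, near any point of $Z$, the functions $\varphi_\pm$ belonging to two boxes differ by smooth functions.
\end{Lem}

\begin{proof}
The operator $P$ is real and annihilates $\OO_X$. Hence on a function $u(z)$ it is given by $Pu=-\sum_{j\geq1}(\partial\db u)(e_j,\bar e_j)$. Approximating $\log|f|^2$ by $\log(|f|^2+\delta)$, we see that $\sigma=-P\log|f|^2$ is a positive measure supported on $I\times D$.

Let $\sigma_-$ be its restriction to $\{t<0\}$, and put $\sigma_+=\sigma-\sigma_-$. Solve $P\varphi_+=-\sigma_-$ with the Green function of a ball containing the smaller box. Put $\varphi_-=\log|f|^2-\varphi_+$, so that $P\varphi_-=-\sigma_+$. Then $\varphi_\pm$ is smooth and annihilated by $P$ on $U_\pm$. By (P3) both functions are locally bounded above. Therefore $\log|f|^2-C\leq\varphi_\pm\leq C$ locally, which gives the integrability.

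Near a point of $Z$, the reduced equations in two boxes differ by a unit, and the two sets $\{t<0\}\times D$ coincide. So the measures $\sigma_\pm$ coincide, and elliptic regularity gives the last assertion.
\end{proof}

\subsection{The behavior at a Dirac-type singularity}

We say that the scattering map is \emph{diagonal} in an adapted box if $E_\pm$ have frames $v_{\pm,i}$ with $v_{-,i}=f^{k_i}v_{+,i}$, where $k_i\in\mathbb{Z}$. By the Smith normal form over a discrete valuation ring, this holds near every point of $Z$ if $n=1$. In general it holds near every point of a dense open subset of $Z$.

In such a box, define the \emph{Dirac metric} $h_D$ by making the frames orthogonal, with $|v_{\pm,i}|^2=e^{\mp k_i\varphi_\pm}$. It is moderate and $K(h_D)=0$.

\begin{Prp}\label{prp:model}
Where the scattering map is diagonal, every moderate metric with bounded mean curvature is locally mutually bounded with $h_D$.
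\end{Prp}

\begin{proof}
Write $h=h_De^s$. Lemma \ref{lem:id}(ii) gives $P|s|^2\leq C|s|$ off $Z$, and $|s|$ is locally in every $L^q$. Apply Lemma \ref{lem:rem} and (P3).
\end{proof}

For the rest of this subsection let $n=1$. Choose a box centered at a point of $Z$ such that $g$ agrees at the origin with $g^\flat=dt^2+|dz|^2$. Put $f=z$ and $R=(t^2+|z|^2)^{1/2}$. The Hopf map is $p(w_1,w_2)=(|w_1|^2-|w_2|^2,2w_1w_2)$, and $R\circ p=|w|^2$. The sections
\[
\tilde v_i=w_1^{k_i}\,p^*v_{+,i}=(2w_2)^{-k_i}\,p^*v_{-,i}
\]
form a holomorphic frame of $p^*E$ on a punctured neighborhood of $0\in\C^2$.

\begin{Prp}\label{prp:hopf}
Let $h$ be a moderate BHE-metric near the origin. The matrix $\tilde H$ of $p^*h$ in the frame $\tilde v$ extends across $0$ as a positive definite matrix of class $W^{2,q}$ for every $q<\infty$. In this frame,
\[
\Phi_h=\frac{\ii}{2R}\diag(k_i)+O(R^{-1/2}).
\]
\end{Prp}

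\begin{proof}
\emph{Step 1.} Let $K^\flat$ be the mean curvature with respect to $g^\flat$. On the ball $B(x,R(x)/2)$ we use the frame $R(x)^{\pm k_i/2}v_{\pm,i}$, with the sign chosen so that $\pm t(x)\geq0$. The coefficients of \eqref{K} for $g$ and $g^\flat$ differ by $O(R)$ in the second-order terms and by $O(1)$ in the first-order terms. Hence, in these frames,
\begin{equation}\label{flat}
|H|+|H^{-1}|+R|dH|+R^2|d^2H|\leq C\quad\Longrightarrow\quad K-K^\flat=O(R^{-1}).
\end{equation}

Let $h^\flat$ be the diagonal metric with $|v_{\pm,i}|^2=(R\pm t)^{\mp k_i}$. It is moderate and satisfies the hypothesis of \eqref{flat}. Also $K^\flat(h^\flat)=0$, since $\log(R\pm t)$ is harmonic. For $h=h^\flat e^s$, Lemma \ref{lem:id}(ii) thus gives $P|s|^2\leq C|s|/R\in L^2$. By Lemma \ref{lem:rem} and (P3), $s$ is bounded. Lemma \ref{lem:grad} and the interior estimates for \eqref{HK} now show that $h$ also satisfies the hypothesis of \eqref{flat}. So $K^\flat(h)=O(R^{-1})$.

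\emph{Step 2.} On functions of $(t,z)$ we have $\partial_{w_1}=\bar w_1\partial_t+2w_2\partial_z$ and $\partial_{w_2}=-\bar w_2\partial_t+2w_1\partial_z$. It follows that
\[
\sum_a\partial_{\bar w_a}(H^{-1}\partial_{w_a}H)=R\,\bigl(\partial_t(H^{-1}\partial_tH)+4\partial_{\bar z}(H^{-1}\partial_zH)\bigr)=-R\,K^\flat(h).
\]
The left side changes by conjugation under a holomorphic change of frame. By Step 1, therefore, $\tilde H$ and $\tilde H^{-1}$ are bounded, $|d^k\tilde H|\leq C|w|^{-k}$ for $k=1,2$, and
\begin{equation}\label{lift}
\Delta\tilde H=4\sum_a(\partial_{w_a}\tilde H)^*\tilde H^{-1}\partial_{w_a}\tilde H+O(1).
\end{equation}
As $\lambda\to0$, the functions $\tilde H(\lambda w)$ subconverge in $C^1_{\loc}(\C^2\setminus\{0\})$. Each limit is constant by Lemma \ref{lem:liou}. Hence $|w|\,|d\tilde H|\to0$ as $w\to0$.

\emph{Step 3.} The function $\tilde H$ is bounded and $\Delta\tilde H$ is integrable. So \eqref{lift} holds across $0$, by the argument of Lemma \ref{lem:rem}. Put $y=|d\tilde H|$ and $\eta=\sup_{B_\delta}|w|y$. On $B_\delta$, write $\tilde H$ as the Newton potential of $\Delta\tilde H$ plus a harmonic function. This gives
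\[
y\leq C_\delta+Ty,\qquad(Ty)(w):=C\eta\int_{B_\delta}|w-w'|^{-3}|w'|^{-1}y(w')\,dw',
\]
with $C$ independent of $\delta$. For $0<a<3$, scaling shows that $T(|w|^{-a})\leq C_a\eta|w|^{-a}$.

Given $0<a<1$, choose $\delta$ so that $C_a\eta\leq\frac12$ and $C_1\eta\leq\frac12$. Iterating from $y\leq\eta|w|^{-1}$ gives $y\leq C'|w|^{-a}+2^{-N}\eta|w|^{-1}$ for every $N$. Thus $y=O(|w|^{-a})$ for every $a>0$. By \eqref{lift}, $\Delta\tilde H\in L^q$ for all $q<\infty$, and so $\tilde H\in W^{2,q}\subset C^1$ for large $q$.

Finally, the vector field $Y=w_1\partial_{w_1}-w_2\partial_{w_2}$ acts as $R\partial_t$ on functions of $(t,z)$, and $\xi=(1+O(R))\partial_t$. Hence in the frame $\tilde v$ we have $2\ii R\,\Phi_h=(1+O(R))\bigl(\tilde H^{-1}Y\tilde H-\diag(k_i)\bigr)$. Since $Y\tilde H=O(|w|)$, the formula for $\Phi_h$ follows.
\end{proof}

\begin{Remark}
The metrics that extend over the Hopf fibration are not preserved by restriction to subbundles, although this is asserted in \cite[Lemma 2.25]{Yos}. For $k=(1,-1)$, the section $zv_{+,1}+v_{+,2}=v_{-,1}+zv_{-,2}$ spans a subbundle of weight $0$, but its squared $h^\flat$-norm is $2R$. Moderate metrics do not have this defect.
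\end{Remark}

\section{The K-H correspondence on compact mini-complex manifolds}

Let $E$ be a Dirac-type singular mini-holomorphic sheaf on $(X,Z)$ of rank $r>0$.

\subsection{Initial metrics}

\begin{Prp}\label{prp:upper}
$E$ has a moderate metric whose mean curvature is bounded above.
\end{Prp}

\begin{proof}
Cover $X$ by finitely many small adapted boxes $U_a$. In each of them take $\varphi_\pm$ from Lemma \ref{lem:pot}, and finitely many generators $\ell^\pm_i$ of $E_\pm^\vee$. Choose one integer $N$ such that, in all the boxes, $f^N\ell_i^\pm$ is a holomorphic section of $E_\mp^\vee$. Put
\[
h_a=e^{N\varphi_+}\sum_i|\ell_i^+|^2+e^{N\varphi_-}\sum_i|\ell_i^-|^2 .
\]
On $U_\pm$ we have $e^{N\varphi_\mp}|\ell_i^\mp|^2=e^{-N\varphi_\pm}|f^N\ell_i^\mp|^2$. So near each point outside $Z$,
\begin{equation}\label{form}
h_a=\sum_ie^{u_i}|\ell_i|^2,
\end{equation}
where the $u_i$ are smooth, $Pu_i=0$, and the $\ell_i$ are mini-holomorphic generators of $E^\vee$. In particular $h_a$ is a smooth metric on $U_a\cap X_E$. It is moderate because $\varphi_\pm$ is locally in every $L^q$.

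We claim that $h_a$ and $h_b$ are mutually bounded near every point of $U_a\cap U_b$. At a point outside $Z$ this follows from \eqref{form}, because two systems of generators are holomorphic combinations of each other. At a point of $Z$, apply the same remark to $E_+^\vee$ and to $E_-^\vee$, and use the last assertion of Lemma \ref{lem:pot}.

Take $\chi_a\in C_c^\infty(U_a)$ with $\sum\chi_a^2>0$, and put $h=\sum\chi_a^2h_a$. By the claim and compactness, $h_a\leq Ch$ on the support of $\chi_a$. The metric $h$ is moderate. Lemma \ref{lem:sum} and \eqref{form} give
\[
h(K(h)\,\cdot\,,\cdot)\leq2\sum_a(\chi_aP\chi_a+|d\chi_a|^2)h_a\leq C'h .\qedhere
\]
\end{proof}

\begin{Prp}\label{prp:bdd}
$E$ has a moderate metric with bounded mean curvature.
\end{Prp}

\begin{proof}
Proposition \ref{prp:upper} gives a moderate metric $h_0$ with $K(h_0)\leq C$. Applying it to $E^\vee$ and dualizing, we get a moderate metric $h_0'$ on $E$ with $K(h_0')\geq-C$. The function $u=\log\det(h_0^{-1}h_0')$ lies in every $L^q(X)$, and
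\[
Pu=\tr K(h_0')-\tr K(h_0)\geq-2rC\quad\text{on }X_E .
\]
By Lemma \ref{lem:rem} and (P3) applied to $-u$, the function $u$ is bounded below. The eigenvalues of $K(h_0)$ are at most $C$, so
\[
|K(h_0)|\leq2rC-\tr K(h_0)\leq3rC+Pu .
\]
Hence $\psi=u+C'$ satisfies $\psi\geq0$ and $|K(h_0)|\leq(P+1)\psi$ for large $C'$. Proposition \ref{prp:pert}, with $c=0$ and $\eps=1$, gives $h_1=h_0e^{s_1}$ on $X_E$ with $K(h_1)=-s_1$ and $|s_1|\leq\psi$. Thus $h_1$ is moderate, and $|K(h_1)|$ lies in every $L^q(X)$.

By (P2), the equation $(P+1)\psi_1=|K(h_1)|$ has a nonnegative solution in $W^{2,q}(X)$ with $q>2n+1$. This solution is bounded. A second application of Proposition \ref{prp:pert} gives $h_2=h_1e^{s_2}$ with $K(h_2)=-s_2$ and $|s_2|\leq\psi_1$.
\end{proof}

\subsection{The stability condition}

\begin{Def}\label{def:stab}
Let $h_0$ be a moderate metric on $E$ with bounded mean curvature. We put
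\[
\deg E=\int\tr K(h_0)\,d\nu,\qquad\mu(E)=\deg E/\rank E .
\]
The sheaf $E$ is \emph{stable} (resp.\ \emph{semistable}) if $\mu(F)<\mu(E)$ (resp.\ $\mu(F)\leq\mu(E)$) for all subsheaves $F$ with $0<\rank F<\rank E$. It is \emph{polystable} if it is a direct sum of stable subsheaves of equal slope.
\end{Def}

\begin{Prp}\label{prp:deg}
Let $h$ be a moderate metric, defined outside a thin set, with $\tr K(h)$ bounded above. Then $\tr K(h)$ is integrable and $\int\tr K(h)\,d\nu=\deg E$. In particular the degree is well defined.

If $K(h)$ is bounded and $\pi$ is the orthogonal projection onto a subsheaf $F$, then
\begin{equation}\label{CW}
\deg F=\int\bigl(\tr(\pi K(h))-|\db\pi|^2\bigr)\,d\nu .
\end{equation}
\end{Prp}

\begin{proof}
For the first part, apply Lemma \ref{lem:rem} to $\log\det(h_0^{-1}h)$ and use Lemma \ref{lem:id}(i). For the second, $h|_F$ is moderate, and $\tr K(h|_F)$ is bounded above by Lemma \ref{lem:id}(iv). So the first part applies to $F$.
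\end{proof}

\subsection{The proof of the correspondence}

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item $E$ has a moderate BHE-metric if and only if it is polystable. In this case $K(h)=\mu(E)$.
\item Two moderate BHE-metrics have the same connection and Higgs field, and differ by an automorphism of $E$. If $E$ is stable, they are proportional.
\item $E$ is semistable if and only if, for every $\delta>0$, it has a moderate metric with $|K(h)-\mu(E)|\leq\delta$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $c=\mu(E)$.

\emph{Step 1: necessity.} The ``if'' part of (iii) is immediate from \eqref{CW}. Let $h$ be a moderate BHE-metric. By Proposition \ref{prp:deg}, $K(h)=c$. By \eqref{CW}, every subsheaf $F\neq0$ has $\mu(F)\leq c$, with equality only if $\db\pi=0$.

In the case of equality, $\pi$ is a mini-holomorphic idempotent outside $Z$ and a set locally of the form $I\times S$, with $S$ of codimension at least $2$. It extends to $X\setminus Z$ because $E$ is reflexive. So $E=F\oplus\ker\pi$ orthogonally.

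Now take an orthogonal decomposition of $E$ into the largest possible number of nonzero subsheaves. Each summand has slope $c$ by \eqref{CW}. A summand that is not stable would split further by the above. Hence $E$ is polystable.

\emph{Step 2: uniqueness.} Let $h$ and $he^s$ be moderate BHE-metrics. Lemma \ref{lem:id}(ii) gives $P|s|^2=-2Q_1(s)\leq0$. By Lemma \ref{lem:rem} the integral vanishes, so $\db s=0$. Since $s$ is self-adjoint, also $\partial s=0$. Thus the connections and Higgs fields agree, and the eigenvalues of $s$ are constant.

By reflexivity, $e^{s/2}$ extends to an automorphism of $E$, and it is an isometry from $he^s$ to $h$. The eigenspaces of $s$ are direct summands of slope $c$. So $s$ is a scalar if $E$ is stable.

\emph{Step 3: the perturbed solutions.} It remains to construct the metrics in (i) and (iii). Take $h_0$ from Proposition \ref{prp:bdd}. By (P2) we may multiply it by a bounded conformal factor, smooth on $X_E$, so that $K_0:=K(h_0)-c$ is bounded and trace-free.

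For $\eps>0$, apply Proposition \ref{prp:pert} with the constant $\psi=\eps^{-1}\sup|K_0|$. We get moderate metrics $h_0e^{s_\eps}$ solving \eqref{pert}. Put $m_\eps=\sup|s_\eps|$. Then
\[
\sup|K(h_0e^{s_\eps})-c|=\eps m_\eps\leq\sup|K_0| .
\]
By Lemmas \ref{lem:id}(i) and \ref{lem:rem}, $(P+\eps)\tr s_\eps=0$ on $X$. So $\tr s_\eps=0$. Lemma \ref{lem:id}(ii) gives
\begin{equation}\label{point}
\tfrac12P|s_\eps|^2+Q_1(s_\eps)+\eps|s_\eps|^2+\tr(K_0s_\eps)=0 .
\end{equation}
In particular $P|s_\eps|^2\leq Cm_\eps$. Lemma \ref{lem:rem} and (P3) yield
\begin{equation}\label{sup}
m_\eps^2\leq C\bigl(m_\eps+\|s_\eps\|_{L^2}^2\bigr),
\end{equation}
with $C$ independent of $\eps$.

Suppose that $m_\eps$ is bounded along a sequence $\eps\to0$. By Lemma \ref{lem:grad} and the interior estimates, a subsequence of $s_\eps$ converges smoothly on compact subsets of $X_E$. The limit is bounded and defines a moderate BHE-metric, and we are done.

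\emph{Step 4: the unbounded case.} Suppose that $m_\eps\to\infty$. Pass to a sequence along which $\eps m_\eps\to\delta\geq0$, and put $u_\eps=s_\eps/m_\eps$. Integrating \eqref{point} with Lemma \ref{lem:rem} and dividing by $m_\eps$, we get
\[
\int\bigl(Q_{m_\eps}(u_\eps)+\eps m_\eps|u_\eps|^2+\tr(K_0u_\eps)\bigr)\,d\nu=0 .
\]
The quantity $Q_m$ increases with $m$, and $Q_1(u)\geq e^{-2}|\db u|^2$ when $|u|\leq1$. So $\db u_\eps$ and its adjoint $\partial u_\eps$ are bounded in $L^2$. Since $T^{0,1}$ and $T^{1,0}$ span all directions, $u_\eps$ is bounded in $W^{1,2}_{\loc}(X_E)$.

A subsequence converges to some $u$, weakly in $W^{1,2}_{\loc}(X_E)$ and almost everywhere. As $|u_\eps|\leq1$, it also converges in $L^2(X)$. Thus $\tr u=0$, and $u\neq0$ by \eqref{sup}.

Fix $N$. For each $\tau$, the sections $e^{\tau u_\eps/2}(\db u_\eps)e^{-\tau u_\eps/2}$ converge weakly in $L^2_{\loc}$ to the corresponding section for $u$. By \eqref{Q}, lower semicontinuity and Fatou's lemma,
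\[
\int\bigl(Q_N(u)+\delta|u|^2+\tr(K_0u)\bigr)\,d\nu\leq0 .
\]
Let $N\to\infty$. Almost everywhere we obtain $(\db u)_{ba}=0$ whenever $\lambda_b\geq\lambda_a$, and
\begin{equation}\label{limit}
\int\Bigl(\sum_{\lambda_b<\lambda_a}\frac{|(\db u)_{ba}|^2}{\lambda_a-\lambda_b}+\delta|u|^2+\tr(K_0u)\Bigr)d\nu\leq0 .
\end{equation}
It follows that $\db\tr(u^k)=0$ for every $k$. These functions are real and $X_E$ is connected, so they are constant. Hence $u$ has constant eigenvalues. Let $\theta_1<\dots<\theta_l$ be the distinct ones. We have $l\geq2$ because $u$ is nonzero and trace-free.

For $k<l$, let $\pi_k$ be the projection onto the sum of the eigenspaces for $\theta_1,\dots,\theta_k$. It is a polynomial in $u$, so it lies in $W^{1,2}_{\loc}$. The chain rule gives
\[
(\db\pi_k)_{ba}=\frac{(\db u)_{ba}}{\lambda_b-\lambda_a}\quad\text{if }\lambda_b\leq\theta_k<\lambda_a,
\]
and all other entries vanish. In particular $(1-\pi_k)\db\pi_k=0$. By Lemma \ref{lem:UY}, $\pi_k$ is the projection onto a subsheaf $F_k$ with $0<\rank F_k<r$. Moreover
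\[
u=\theta_l-\sum_k(\theta_{k+1}-\theta_k)\pi_k,\qquad
\sum_k(\theta_{k+1}-\theta_k)|\db\pi_k|^2=\sum_{\lambda_b<\lambda_a}\frac{|(\db u)_{ba}|^2}{\lambda_a-\lambda_b}.
\]
Substituting into \eqref{limit} and using \eqref{CW}, we obtain
\begin{equation}\label{destab}
\sum_{k<l}(\theta_{k+1}-\theta_k)\,\rank F_k\,\bigl(\mu(F_k)-\mu(E)\bigr)\geq\delta\int|u|^2d\nu .
\end{equation}

If $E$ is stable, the left side is negative, which is impossible. So Step 3 gives a moderate BHE-metric. Direct sums then give existence for polystable $E$.

If $E$ is semistable, \eqref{destab} forces $\delta=0$. Then $\sup|K(h_0e^{s_\eps})-c|\to0$ along the sequence, which completes (iii).
\end{proof}

\subsection{Monopoles on $3$-folds and difference equations}

For $n=1$ we call a HE-monopole on $X\setminus Z$ \emph{Dirac-type singular} if $|\Phi|=O(\dist(\cdot,Z)^{-1})$, following \cite{MY,Mo3}.

\begin{Thm}\label{thm:three}
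Let $n=1$ and let $Z\subset X$ be finite. Passing to the underlying mini-holomorphic bundle is a bijection from the isomorphism classes of Dirac-type singular HE-monopoles on $(X,Z)$ to those of polystable Dirac-type singular mini-holomorphic bundles on $(X,Z)$. Every such monopole satisfies the conclusions of Proposition \ref{prp:hopf}.
\end{Thm}

\begin{proof}
Take a Dirac-type singular HE-monopole and a box centered at a point of $Z$. A nonzero mini-holomorphic section $v$ satisfies $|\partial_t\log|v|^2|\leq C|\Phi|\leq C'/R$. For $z\neq0$, the integral of $1/R$ along the $t$-line is $O(1+|\log|z||)$.

Hence the scattering map and its inverse grow at most like a power of $|z|^{-1}$, so they are meromorphic. For the same reason, the logarithms of the eigenvalues of $h$ in a frame of $E_+$ are $O(1+|\log|z||)$. So $h$ is moderate.

By Theorem \ref{thm:main}(i) and (ii), the map is well defined and injective. It is surjective by Theorem \ref{thm:main}(i) and Proposition \ref{prp:hopf}.
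\end{proof}

\begin{Remark}
We explain how this contains \cite[Theorem 3.7]{Yos}. In that setting $\kappa=0$, the operator $P$ is the Laplace-Beltrami operator, and $\nu$ is the normalized volume. By \cite[Theorem 2.27 and Proposition 2.31]{Yos}, a BHE-metric near $Z$ with $|\Phi|=O(R^{-1})$ is admissible in the sense of that paper. This applies to our solutions, and also to $h_D$ by Proposition \ref{prp:hopf}.

So both degrees can be computed with a metric $h$ that equals $h_D$ near $Z$. The integral of $\xi(\tr\Phi_h)$ vanishes, because $\xi$ is divergence-free and $\Phi_h=O(R^{-1})$. Therefore
\[
\deg E=\frac{4\pi}{\mathrm{vol}(X)}\int_{X\setminus Z}\alpha\wedge c_1(A_h),
\]
and the two stability conditions coincide.
\end{Remark}

We end with a source of stable objects. Let $Y$ be a compact connected complex manifold with field of meromorphic functions $\mathcal{M}$, and let $\phi$ be any automorphism of $Y$. The mapping torus $X=([0,1]\times Y)/((1,y)\sim(0,\phi(y)))$ is a mini-complex manifold. Give it a metric $dt^2+g_t$, where the $g_t$ are Hermitian metrics on $Y$ with $g_{t+1}=\phi^*g_t$. Then $\kappa=0$.

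Let $B\in GL_r(\mathcal{M})$, and let $D$ be the union of the polar sets of $B$ and $B^{-1}$. Take the trivial bundle of rank $r$ on $0<t<1$. Continue a local section $v$ across $t=1$ to the section $v'$ given by $v'(\phi(y))=B(y)v(y)$. This defines a Dirac-type singular mini-holomorphic bundle $E_B$ with $Z=\{1\}\times D$. The difference equation $\phi^*v=Bv$ is called \emph{irreducible} if no subspace $0\neq M\subsetneq\mathcal{M}^r$ satisfies $BM=\phi^*M$.

\begin{Cor}
If $\phi^*v=Bv$ is irreducible, then $E_B$ has a moderate BHE-metric $h$, unique up to a positive constant. If also $\det B=1$, then $K(h)=0$ and $\det h$ is constant.

In particular, every irreducible system $v(qz)=B(z)v(z)$ or $v(z+1)=B(z)v(z)$ with $q\in\C^*$ and $B\in SL_r(\C(z))$ determines an $SU(r)$-solution of the Bogomolny equation on $(S^1\times S^2,\,dt^2+g_t)$, with Dirac-type singularities at the poles of $B$.
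\end{Cor}

\begin{proof}
A subsheaf of $E_B$ restricts on a slice to a saturated subsheaf of $\OO_Y^r$. The associated meromorphic map to a Grassmannian defines a subspace $M\subset\mathcal{M}^r$ with $BM=\phi^*M$. So $E_B$ has no nontrivial subsheaf and is stable, and Theorem \ref{thm:main} applies.

If $\det B=1$, then $\log\det H$ is a global function in $L^3(X)$ with $P\log\det H=rc$. By Lemma \ref{lem:rem}, $c=0$ and this function is constant. The last assertion follows from \eqref{bog} and Proposition \ref{prp:hopf} with $Y=\mathbb{P}^1$.
\end{proof}

\end{document}
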